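\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The exact range of validity of the master identity for Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The master identity of Dixit, Kesarwani and Kumar transforms $\sum_{n\ge1}\sigma_a(n)e^{-ny}$ for $a\in\mathbb C$ and $\re y>0$. We find all points of the line $\re y=0$ at which it remains true. Let $y=-2\pi ix$. If $x$ is irrational, with convergents $p_j/q_j$, and $\sum_j(-1)^jq_j^aq_{j+1}$ converges, then both series in the identity are Ces\`aro summable of every positive order and the identity holds. Otherwise neither series is even Abel summable. This is the case $b=0$ of a theorem on $\sum_{d,m\ge1}d^am^be^{-dmy}$ which decides, for all complex $a,b$, all real $x\ne0$ and all $\kappa\ge0$, whether the corresponding transformation holds in the sense $(C,\kappa)$. In particular, Wilton's convergence criterion for $\sum d(n)n^{-1}e^{2\pi inx}$ is extended to $\sum\sigma_a(n)n^{-s}e^{2\pi inx}$ for all complex $a$ and $s$.
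\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For $a,b\in\mathbb C$, the generalized divisor functions are given by
\begin{equation*}
\sigma_a(n):=\sum_{d|n}d^a,\qquad \sigma_{a,b}(n):=\sum_{d|n}d^a(n/d)^b=n^b\sigma_{a-b}(n).
\end{equation*}
We write $e(z):=e^{2\pi iz}$, denote the Bernoulli numbers by $B_j$ (with $B_1=-\frac12$), and Tricomi's confluent hypergeometric function by $U(\alpha;\beta;z)$ \cite[Chapter 13]{nist}. The convergents of an irrational number $x$ are $p_j/q_j$, $j\ge0$, starting with $\lfloor x\rfloor/1$. A series $\sum_{n\ge1}c_n$ is \emph{Abel summable} if $\sum c_ne^{-n\ep}$ converges for $\ep>0$ and has a limit as $\ep\to0$. Ces\`aro summability of order $\kappa\ge0$ is denoted by $(C,\kappa)$, so that $(C,0)$ is ordinary convergence.

Dixit, Kesarwani and Kumar \cite[Theorems 2.4 and 2.5]{dkk} found a transformation of $\sum\sigma_a(n)e^{-ny}$, valid for all complex $a$, and named it the master identity. Once its hypergeometric series is written out and the functional equation of $\zeta(s)$ is applied to its residual terms, it reads as follows. For an integer $m\ge0$, $\re a>-2m-3$ and $\re y>0$,
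\begin{align}\label{master}
\sum_{n=1}^\infty\sigma_a(n)e^{-ny}&=\frac{\G(1+a)\zeta(1+a)}{y^{1+a}}+\sum_{j=0}^{2m+2}\frac{B_j}{j!}\zeta(1-a-j)y^{j-1}\nonumber\\
&\quad+\left(\frac{2\pi}y\right)^{1+a}\sum_{n=1}^\infty\sigma_a(n)\mathscr K_a\left(\frac{4\pi^2n}y\right),
\end{align}
where
\begin{equation}\label{ka}
\mathscr K_a(Z):=\frac1{\sin(\pi a/2)}\Bigg(\sum_{j=-m-1}^\infty\frac{Z^{2j-a}}{\G(2j+1-a)}-\cosh Z\Bigg).
\end{equation}
Here and below, removable singularities in the parameters are filled in by continuity. The identity contains the modularity of the Eisenstein series, the inversion formula for the Dedekind eta function, and Ramanujan's formula for odd zeta values.

It has since been generalized in several ways. Dixit and Kumar \cite{dk} gave a version involving the Hurwitz zeta function. Dixit, Maji and Vatwani \cite{dmv}, and for all complex $a$ Banerjee, Dixit and Gupta \cite{bdg}, transformed $\sum n^a/(e^{n^Ny}-1)$. Chorge, Dixit and Kumar \cite{cdk} treated the Lambert series of powers of $\log n$. Building on work of Dorigoni and Kleinschmidt \cite{dok}, Broadhurst and Dorigoni \cite{bd} obtained an exact transseries for $\sum\sigma_{a,b}(n)e^{-ny}$ and its twists by Dirichlet characters. These results all concern the open half-plane $\re y>0$. The aim of this paper is to remove that restriction from \eqref{master} as far as it can be removed.

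On the line $y=-2\pi ix$ the arithmetic of $x$ comes into play. The closest earlier result is due to Wilton \cite{wilton}. He proved that, for irrational $x$, the real and imaginary parts of $\sum d(n)e(nx)/n$ converge precisely when, respectively,
\begin{equation*}
\sum_j\frac{\log^2q_{j+1}}{q_j}\qquad\text{and}\qquad\sum_j(-1)^j\frac{\log q_{j+1}}{q_j}
\end{equation*}
converge. See de la Bret\`eche and Tenenbaum \cite{bt} and Balazard and Martin \cite{bm} for later developments. Rivoal \cite{rivoal} and Chamizo and Martin \cite{cm} described by continued fractions the points where $\sum n^{-s}\cot(\pi nx)$ converges. Bettin and Conrey \cite{bc} studied the continuation across the real axis of the period function of $\sum\sigma_a(n)e(nz)$, and proved a reciprocity law for the associated cotangent sums at rational points. Bettin and Drappeau \cite{bdr} extended those sums to almost all real points. To the best of our knowledge, the points at which the two series in \eqref{master} can be summed have not been determined, and neither has the set of convergence of $\sum\sigma_{a,b}(n)e(nx)$ for general $a$ and $b$. Both questions are answered here.

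\section{Main results}

We work with $\sigma_{a,b}(n)$, which covers the derivatives and fractional integrals of the left-hand side of \eqref{master}. Put $k:=1+a+b$, and fix an integer $M\ge0$ with $\re a,\re b>-M-1$. Define
\begin{equation}\label{Q}
Q(y):=\frac{\G(1+a)\zeta(1+a-b)}{y^{1+a}}+\frac{\G(1+b)\zeta(1+b-a)}{y^{1+b}}+\sum_{j=0}^M\frac{(-y)^j}{j!}\zeta(-j-a)\zeta(-j-b).
\end{equation}
This is the sum of the residues of $\G(s)\zeta(s-a)\zeta(s-b)y^{-s}$ in $\re s>-M-1$, so it contains powers of $\log y$ when poles collide. On the Riemann surface of $\log Z$ let
\begin{equation*}
\mathscr U(Z):=\G(1+a)\G(1+b)Z^{1+a}U(1+a;1+a-b;Z)-\sum_{j=0}^M\frac{(-1)^j\G(1+a+j)\G(1+b+j)}{j!\,Z^j},
\end{equation*}
and for $|\arg Z|\le\pi/2$ let
\begin{equation}\label{kab}
\mathscr K_{a,b}(Z):=\frac{Z^{-k}}{2\pi}\left\{2\cos\left(\tfrac{\pi(a-b)}2\right)\mathscr U(Z)-e^{-\frac{\pi i(a+b)}2}\mathscr U(Ze^{\pi i})-e^{\frac{\pi i(a+b)}2}\mathscr U(Ze^{-\pi i})\right\}.
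\end{equation}

\begin{theorem}\label{interior}
For $\re y>0$,
\begin{equation}\label{identity}
\sum_{n=1}^\infty\sigma_{a,b}(n)e^{-ny}=Q(y)+\left(\frac{2\pi}y\right)^k\sum_{n=1}^\infty\sigma_{a,b}(n)\mathscr K_{a,b}\left(\frac{4\pi^2n}y\right).
\end{equation}
For $b=0$ and $M=2m+2$ we have $\mathscr K_{a,0}=\mathscr K_a$, and \eqref{identity} is \eqref{master}.
\end{theorem}

Theorem \ref{interior} is a closed form of the untwisted case of the transseries in \cite{bd}, and its proof is a standard Mellin transform computation. The main result is the next theorem, which concerns the boundary.

We say that \eqref{identity} \emph{holds $(C,\kappa)$} at $y$ if both of its infinite series are summable $(C,\kappa)$ and their sums satisfy it. Everything is symmetric in $a$ and $b$, so we may assume that $\re a\le\re b$. Call a real number $x$ \emph{admissible} if either $\re b<-1$, or $x$ is irrational and
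\begin{equation}\label{W}
q_j^{a}q_{j+1}^{1+b}\to0\qquad\text{and}\qquad\sum_{j=0}^\infty q_j^{k}\,Q\left(2\pi i(-1)^{j+1}\frac{q_j}{q_{j+1}}\right)\ \text{converges}.
\end{equation}
When $\re b\ge-1$, the first condition forces $\re k<0$. Bounded terms of $Q$ may therefore be ignored in the second, and admissibility does not depend on $M$.

\begin{theorem}\label{main}
Let $a,b\in\mathbb C$ with $\re a\le\re b$, let $x\ne0$ be real, and put $y=-2\pi ix$.

\textup{(i)} If $x$ is admissible, then \eqref{identity} holds $(C,\kappa)$ for every $\kappa\ge0$ with $\kappa>\re b$. In particular, if $\re b<0$, it holds with both series convergent.

\textup{(ii)} If $x$ is not admissible, neither series in \eqref{identity} is Abel summable.

\textup{(iii)} If $0\le\kappa\le\re b$, neither series in \eqref{identity} is summable $(C,\kappa)$.
\end{theorem}

For $\re y<0$ the left-hand side of \eqref{identity} is not Abel summable, since $\sum\sigma_{a,b}(n)z^n$ has radius of convergence $1$. So Theorems \ref{interior} and \ref{main} give the whole range of validity. For the master identity itself the answer is particularly simple.

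\begin{corollary}\label{cormaster}
Let $a\in\mathbb C$, let $x\ne0$ be real, and put $y=-2\pi ix$. The following are equivalent.

\textup{(a)} At least one of the two infinite series in \eqref{master} is Abel summable.

\textup{(b)} The master identity \eqref{master} holds $(C,\kappa)$ for every $\kappa>0$.

\textup{(c)} $x$ is irrational and $\sum_{j\ge0}(-1)^jq_j^aq_{j+1}$ converges.

\textup{(d)} $x$ is irrational and the Lambert series $\sum_{n\ge1}n^a/(e^{ny}-1)$ converges.

\noindent When they hold, the Lambert series has the same sum as the left-hand side of \eqref{master}.
\end{corollary}

For real $a$, the equivalence of (c) and (d) is essentially the criterion for the cotangent series in \cite{rivoal,cm}. By Theorem \ref{main}(iii), $\kappa=0$ cannot be allowed in (b). The next corollary measures the exceptional set.

\begin{corollary}\label{cordim}
Let $\re a\le\re b$ and $\re b>-1$. If $\re(a+b)\ge-1$, no real number is admissible. If $\re(a+b)<-1$, every real algebraic irrational is admissible, and the set of non-admissible numbers has Hausdorff dimension
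\begin{equation*}
\frac{2(1+\re b)}{1+\re b-\re a}<1.
\end{equation*}
\end{corollary}

Thus \eqref{master} holds nowhere on $\re y=0$ if $\re a\ge-1$, and outside a set of dimension $2/(1-\re a)$ if $\re a<-1$.

For $a=b=-1$ we have $Q(y)\sim\frac12\log^2y$ as $y\to0$, and \eqref{W} becomes Wilton's condition $\sum q_j^{-1}\log^2q_{j+1}<\infty$. Its counterpart for smaller exponents is as follows.

\begin{corollary}\label{cordiv}
Let $s<1$ and $x$ be real. Then $\sum_{n\ge1}d(n)n^{-s}e(nx)$ converges if and only if $x$ is irrational and $\sum_{j\ge0}q_j^{-s}q_{j+1}^{1-s}\log(q_{j+1}/q_j)<\infty$.
\end{corollary}

Wilton's method is to iterate an approximate functional equation. We instead write $\sum\sigma_{a,b}(n)e(nz)$ as an exact sum, over all rational numbers, of rescaled copies of one function. This rests on a smoothed Ramanujan expansion of the kind used by Young \cite{young}. The idea of examining such a series near the convergents of $x$ goes back to Hardy and Littlewood \cite{hl}, and the normal-family argument in Lemma \ref{necessary} is in the spirit of the right limits of Breuer and Simon \cite{bs}.

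\section{Nuts and bolts}

Implied constants may depend on $a,b,M,\kappa$ and on the order of any derivative taken.

By a theorem of M.~Riesz \cite[Section 5.16]{hardy}, $\sum c_n$ is summable $(C,\kappa)$ to $\Lambda$ if and only if $\sum_{n\le X}c_n(1-n/X)^\kappa\to\Lambda$ as the real variable $X$ tends to infinity. In that case $c_n=o(n^\kappa)$, and $\sum c_ne(nz)\to\Lambda$ as $z\to0$ non-tangentially in the upper half-plane $\mathbb H$ \cite[Chapter III, Section 1]{zygmund}.

For irrational $x$ put
\begin{equation*}
v_j:=q_j^2\left(x-\frac{p_j}{q_j}\right),\qquad A_j:=\frac1{|v_j|},\qquad\lambda_j:=q_j^2A_j.
\end{equation*}
From the elementary theory of continued fractions \cite{khinchin}, $v_j$ has sign $(-1)^j$, the sequence $\lambda_j$ is strictly increasing, and
\begin{equation}\label{cf}
\frac{q_{j+1}}{q_j}<A_j<\frac{q_{j+1}}{q_j}+1,\qquad q_{j+2}\ge2q_j,\qquad\lambda_{j+2}\ge2\lambda_j.
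\end{equation}
Fractions $p/q$ are always reduced, with $q\ge1$, and we write $v_{p/q}:=q^2(x-p/q)$. By Legendre's theorem, $|v_{p/q}|\ge\frac12$ unless $p/q$ is a convergent.

\begin{lemma}\label{count}
Let $x$ be irrational and $\eta>0$. Then $\sum q^{-\eta}|v_{p/q}|^{-1}<\infty$, where the sum is over those $p/q$ with $|x-p/q|<\frac12$ which are not convergents of $x$.
\end{lemma}

\begin{proof}
Fractions with $R\le q<2R$ are more than $1/(4R^2)$ apart, so at most $8Y+1$ of them have $|v_{p/q}|\le Y$. Those in the sum satisfy $\frac12\le|v_{p/q}|<2R^2$. Splitting this range dyadically, we see that they contribute $O(R^{-\eta}\log2R)$. Now sum over $R=1,2,4,\dots$.
\end{proof}

Let $\varphi$ be smooth on $[0,1]$ and vanish on $[0,\frac13]$, and let $\kappa\ge0$. For real $\xi$ with $|\xi|\ge\frac14$,
\begin{equation}\label{endpoint}
\int_0^1\varphi(u)(1-u)^\kappa e(\xi u)\,du\ll|\xi|^{-1-\kappa},
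\end{equation}
with a constant depending only on bounds for finitely many derivatives of $\varphi$. Indeed, cut the integral smoothly at $1-u\asymp1/|\xi|$, estimate the piece near $u=1$ trivially, and integrate the other by parts more than $\kappa+1$ times.

Finally, fix $c$ with $\max(M,-\re a,-\re b)<c<M+1$. Then
\begin{equation}\label{absconv}
\sum_{n=1}^\infty|\sigma_{a,b}(n)|n^{-\re k-c}\le\zeta(1+c+\re a)\zeta(1+c+\re b)<\infty.
\end{equation}
The Mellin--Barnes integrals for $U$ \cite[(13.4.17), (13.4.18)]{nist} give
\begin{align}
\mathscr U(Z)&=\frac1{2\pi i}\int_{(-c)}\G(s)\G(1+a-s)\G(1+b-s)Z^s\,ds&&\left(|\arg Z|<\tfrac{3\pi}2\right),\label{mb1}\\
Z^ke^{-Z}W(Z)&=\frac1{2\pi i}\int_{(-c)}\frac{\G(1+a-s)\G(1+b-s)}{\G(1-s)}Z^s\,ds&&\left(|\arg Z|<\tfrac\pi2\right),\label{mb2}
\end{align}
where $W(Z):=Z^{-b}U(-b;1+a-b;Z)$. In \eqref{mb1} the path has been moved across $s=0,-1,\dots,-M$. By \cite[(13.7.3)]{nist}, for every $H\ge1$,
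\begin{equation}\label{Wasym}
W(Z)=\sum_{h=0}^{H-1}\frac{(-a)_h(-b)_h}{h!}(-Z)^{-h}+O(|Z|^{-H})\qquad\left(Z\to\infty,\ |\arg Z|\le\tfrac\pi2\right).
\end{equation}

\section{The kernel $\mathscr K_{a,b}(Z)$}

\begin{proof}[Proof of Theorem \ref{interior}]
The left-hand side of \eqref{identity} is $\frac1{2\pi i}\int\G(s)\zeta(s-a)\zeta(s-b)y^{-s}\,ds$, taken along a vertical line far to the right. Moving the line to $\re s=-c$ produces $Q(y)$. On the new line, the functional equation of $\zeta(s)$ gives
\begin{equation*}
\zeta(s-a)\zeta(s-b)=4(2\pi)^{2s-k-1}\G(1+a-s)\G(1+b-s)\sin\tfrac{\pi(s-a)}2\sin\tfrac{\pi(s-b)}2\sum_{n=1}^\infty\sigma_{a,b}(n)n^{s-k}.
\end{equation*}
By \eqref{absconv} and Stirling's formula we may integrate termwise. This yields \eqref{identity} with the kernel
\begin{equation}\label{kmb}
\frac1{2\pi i}\int_{(-c)}\frac2\pi\G(s)\G(1+a-s)\G(1+b-s)\sin\tfrac{\pi(s-a)}2\sin\tfrac{\pi(s-b)}2\,Z^{s-k}\,ds.
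\end{equation}
Twice the product of the sines is $\cos\frac{\pi(a-b)}2-\cos\frac{\pi(2s-a-b)}2$, so \eqref{mb1} shows that \eqref{kmb} equals \eqref{kab}.

Let $b=0$ and $M=2m+2$, and by continuity assume $a\notin\mathbb Z$. The integrand of \eqref{kmb} becomes
\begin{equation*}
\frac{\pi Z^{s-1-a}}{2\G(s-a)\cos\frac{\pi s}2\cos\frac{\pi(s-a)}2}.
\end{equation*}
Close the path to the right. The poles $s=2j+1$, $j\ge-m-1$, give the series in \eqref{ka}, and the poles $s=1+a+2j$, $j\ge0$, give the term with $\cosh Z$. Since $(-1)^j\zeta(-j)=B_{j+1}/(j+1)$, the function $Q$ agrees with the residual terms of \eqref{master}.
\end{proof}

We next isolate the oscillating part of the kernel on the imaginary axis.

\begin{lemma}\label{dual}
Let $x\ne0$ be real with sign $\pm$, and let $D:=\{z:\im z\ge0,\ |z-x|\le|x|/2\}$. There is a polynomial $P$ with $P(0)=1$ such that, for $z\in D$ and $y=-2\pi iz$,
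\begin{equation*}
\left(\frac{2\pi}y\right)^k\sigma_{a,b}(n)\mathscr K_{a,b}\left(\frac{4\pi^2n}y\right)=(\pm z)^{-k}\sigma_{a,b}(n)\,e\left(-\frac nz\right)P\left(\frac zn\right)+r_n(z),
\end{equation*}
where the $r_n$ are continuous on $D$ and $\sum_n\max_D|r_n|<\infty$.
\end{lemma}

\begin{proof}
By \eqref{mb1}, \eqref{mb2} and the reflection formula,
\begin{equation*}
\mathscr U(Ze^{\pi i})-\mathscr U(Ze^{-\pi i})=2\pi iZ^ke^{-Z}W(Z),
\end{equation*}
first for $|\arg Z|<\pi/2$ and then everywhere by continuation. Here $Z=4\pi^2n/y=2\pi in/z$ satisfies $0\le\pm\arg Z\le\pi/2$. Use the last formula to eliminate $\mathscr U(Ze^{\pm\pi i})$ from \eqref{kab}. The remaining values of $\mathscr U$ are taken at arguments of absolute value at most $\pi$, so they are $O(|Z|^{-c})$ by \eqref{mb1}. Hence
\begin{equation*}
\mathscr K_{a,b}(Z)=e^{\mp\pi ik/2}e^{-Z}W(Z)+O(|Z|^{-\re k-c}).
\end{equation*}
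Now $(2\pi/y)^ke^{\mp\pi ik/2}=(\pm z)^{-k}$. The lemma follows from \eqref{absconv} and from \eqref{Wasym} with $H\ge\re k+c$.
\end{proof}

\section{An expansion over the rational numbers}\label{farey}

If $\re a\le\re b<-1$, then $\sum|\sigma_{a,b}(n)|$ converges. In this section, and in the lemmas of the next, we therefore assume
\begin{equation*}
\re a\le\re b,\qquad\re b\ge-1.
\end{equation*}
If the real parts are equal and one of the parameters is $-1$, we label them so that $b=-1$. This does not affect \eqref{W}. Let $\ell\in\{0,1,2\}$ be the number of the equalities $a=b$ and $b=-1$ which hold. Put
\begin{equation*}
\Omega(A):=A^{1+\re b}(\log2A)^\ell\quad(A\ge1),\qquad
\mu(t):=\begin{cases}t^{\re b},&a\ne b,\\ t^{\re b}\log4t,&a=b,\end{cases}\quad\left(t\ge\tfrac12\right).
\end{equation*}
Note that $A\mu(A)\ll\Omega(A)$. Since $\zeta(s)\ne0$ for $\re s\ge1$, the pole of $\G(s)\zeta(s-a)\zeta(s-b)$ at $s=1+b$ has order exactly $\ell+1$. No pole lies further to the right, and any other pole with the same real part is simple. Hence there are constants $\alpha\ne0$, $\alpha'$, $\alpha''$ such that, as $y\to0$ in $\re y\ge0$,
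\begin{equation}\label{Qasym}
Q(y)=\begin{cases}(\alpha+o(1))\,y^{-1-b}\log^\ell(1/y),&\ell\ge1,\\ \alpha y^{-1-b}+\alpha'y^{-1-a}+\alpha''+o(|y|^{-1-\re b}),&\ell=0.\end{cases}
\end{equation}
For the same reason,
\begin{equation}\label{Qbound}
|Q(y)|+|yQ'(y)|\ll\Omega(2\pi/|y|)\qquad(0<|y|\le2\pi,\ \re y\ge0).
\end{equation}

Fix a smooth function $\varrho$ on $(0,\infty)$ with $\varrho(\xi)=0$ for $\xi\le\frac12$ and $\varrho(\xi)+\varrho(1/\xi)=1$. Define
\begin{equation*}
g(\xi):=(\xi^a+\xi^b)\varrho(\xi),\qquad G(t):=\sum_{h=1}^\infty h^{k-2}g\left(\frac t{h^2}\right),\qquad\Phi(\omega):=\int_0^\infty G(t)e(\omega t)\,dt\quad(\omega\in\mathbb H).
\end{equation*}
We regard $G$ as a smooth function on $\mathbb R$ which vanishes for $t\le\frac12$.

\begin{lemma}\label{Glemma}
\textup{(i)} For $n\ge1$,
\begin{equation}\label{ram}
\sigma_{a,b}(n)=\sum_{q=1}^\infty q^{k-2}G\left(\frac n{q^2}\right)\sum_{\substack{p\bmod q\\(p,q)=1}}e\left(-\frac{np}q\right).
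\end{equation}

\textup{(ii)} We have $G^{(h)}(t)\ll\mu(t)t^{-h}$ for $h\ge0$, $t\ge\frac12$, and $\int_0^uG(t)\,dt\ll\Omega(A)$ for $0\le u\le A$, $A\ge1$.

\textup{(iii)} The function $\Phi$ and its derivatives extend continuously to $\im\omega\ge0$, $\omega\ne0$. In this region,
\begin{equation}\label{Phibound}
\Phi^{(h)}(\omega)\ll_\nu|\omega|^{-h-\nu}\qquad\text{for every }\nu>1+\re b,
\end{equation}
and $\Phi(\omega)-Q(-2\pi i\omega)$ tends to a finite limit as $\omega\to0$.
\end{lemma}

\begin{proof}
The symmetry of $\varrho$ gives
\begin{equation*}
\sigma_{a,b}(n)=\sum_{dm=n}(d^am^b+m^ad^b)\varrho(d/m)=\sum_{m|n}m^{k-1}g(n/m^2).
\end{equation*}
Detect the condition $m|n$ by $m^{-1}\sum_{l\bmod m}e(-nl/m)$, and write $l/m=p/q$, $m=hq$. This proves \eqref{ram}.

For large $\re s$,
\begin{equation*}
\widetilde G(s):=\int_0^\infty G(t)t^{-s}\,dt=\zeta(2s-k)\bigl(R(s-1-a)+R(s-1-b)\bigr),\qquad R(w):=\frac1w\int_{1/2}^2\varrho'(\xi)\xi^{-w}\,d\xi.
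\end{equation*}
The function $R$ is odd, because $\varrho'(\xi)=\xi^{-2}\varrho'(1/\xi)$. Its only pole is at $0$, with residue $1$, and it decays faster than any power of $|\im w|$ in vertical strips. So $\widetilde G$ is meromorphic and has the same rapid decay.

If $a\ne b$, the oddness of $R$ cancels the pole of $\zeta(2s-k)$, and the residues of $\widetilde G$ at $1+a$ and $1+b$ are $\zeta(1+a-b)$ and $\zeta(1+b-a)$. If $a=b$, then $\widetilde G(1+a+w)=w^{-2}+2\gamma w^{-1}+O(1)$ near $w=0$, where $\gamma$ is Euler's constant. In both cases
\begin{equation}\label{entire}
\widetilde G(s)-\zeta(s-a)\zeta(s-b)\quad\text{is entire.}
\end{equation}
Apply Mellin inversion and move the path far to the left. We find that $G(t)$ differs from $\zeta(1+a-b)t^a+\zeta(1+b-a)t^b$, or from $t^a(\log t+2\gamma)$ if $a=b$, by a function which decays rapidly at infinity together with all its derivatives. This gives (ii).

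For $\nu>1+\re b$ we have
\begin{equation*}
\Phi(\omega)=\frac1{2\pi i}\int_{(\nu)}\G(s)\widetilde G(s)(-2\pi i\omega)^{-s}\,ds.
\end{equation*}
By the decay of $\widetilde G$, this integral and its derivatives converge absolutely for $\im\omega\ge0$, $\omega\ne0$, which proves \eqref{Phibound}. Move the path to $\re s=-c$. By \eqref{entire}, the residues add up to $Q(-2\pi i\omega)$ plus a polynomial in $\omega$, and the remaining integral is $O(|\omega|^c)$. Since $c>0$, (iii) follows.
\end{proof}

\begin{lemma}\label{blowup}
Every sequence of numbers $A\to\infty$ has a subsequence along which $\Phi(\omega/A)/\Omega(A)$ converges on $\mathbb H$ to a holomorphic function $\Psi\not\equiv0$. Moreover, $\Phi(it)$ has no finite limit as $t\to0^+$.
\end{lemma}

\begin{proof}
Choose the subsequence so that $A^{i\im a}$ and $A^{i\im b}$ converge, and apply \eqref{Qasym} and Lemma \ref{Glemma}(iii). If $\ell\ge1$, the limit $\Psi$ is a non-zero multiple of $\omega^{-1-b}$. Since $\Omega(A)\to\infty$, the function $\Phi(it)$ is unbounded.

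If $\ell=0$, then $\Psi$ is a linear combination of $\omega^{-1-b}$, $\omega^{-1-a}$ and $1$ in which the first coefficient is non-zero. The first exponent differs from the other two, so $\Psi$ is not constant. If $\Phi(it)$ had a finite limit, then $\Psi(it)$ would be constant, a contradiction.
\end{proof}

Write $S(z):=\sum_{n\ge1}\sigma_{a,b}(n)e(nz)$ for $z\in\mathbb H$. Insert \eqref{ram}, in which only $q^2<2n$ occurs, and apply Poisson summation in $n$. We obtain
\begin{equation}\label{expansion}
S(z)=\sum_{p/q\in\mathbb Q}q^k\,\Phi\left(q^2\left(z-\frac pq\right)\right).
\end{equation}
By \eqref{Phibound} with $\nu$ large, this series converges absolutely and locally uniformly. From now on, fix an integer $L\ge2$ with $L+\re k>1+\re b$.

\begin{lemma}\label{local}
Put $f_{p/q}(\omega):=q^{-k}S(p/q+\omega/q^2)$. For $\theta>0$ and $\omega\in\mathbb H$ with $\im\omega\ge\theta|\omega|$, we have
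\begin{equation*}
f_{p/q}^{(L)}(\omega)=\Phi^{(L)}(\omega)+O_\theta(1),
\end{equation*}
uniformly in $p/q$.
\end{lemma}

\begin{proof}
In \eqref{expansion}, the fraction $p/q$ contributes $\Phi(\omega)$ to $f_{p/q}(\omega)$. Any other fraction $p'/q'$ contributes $r^k\Phi(r(r\omega+n))$, where $r=q'/q$ and $n=pq'-p'q\ne0$. The pair $(r,n)$ determines $p'/q'$. For given $n$, the class of $q'$ modulo $q$ is fixed, so $r$ lies in an arithmetic progression of difference $1$.

We have $|r\omega+n|\ge\theta|n|$. By \eqref{Phibound}, the $L$-th derivative of the contribution is $O_\theta(r^{\re k+L-\nu}|n|^{-L-\nu})$. Take $\nu=L+\re k$ if $r\le1$ and $\nu=L+\re k+2$ if $r>1$. The bound becomes $O_\theta(\min(1,r^{-2})n^{-2})$, whose sum over $r$ and $n$ is $O_\theta(1)$.
\end{proof}

\section{Summability of $\sum_{n=1}^\infty\sigma_{a,b}(n)e(nx)$}

\subsection{Necessary conditions}

\begin{lemma}\label{necessary}
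If $\sum\sigma_{a,b}(n)e(nx)$ is Abel summable, then
\begin{equation}\label{small}
x\text{ is irrational},\qquad\re k<0,\qquad q_j^{\re k}\,\Omega(A_j)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $S(x+i\ep)\to\Lambda$. A function on $(0,1]$ with bounded $L$-th derivative has a finite limit at $0$. If $x=p/q$, then $f_{p/q}(it)$ has a limit as $t\to0^+$, and hence so does $\Phi(it)$ by Lemma \ref{local}. This contradicts Lemma \ref{blowup}. So $x$ is irrational. With $f_j:=f_{p_j/q_j}$, we have
\begin{equation}\label{vertical}
q_j^kf_j(v_j+it)=S(x+it/q_j^2)\longrightarrow\Lambda\qquad(j\to\infty),
\end{equation}
uniformly for $0<t\le L$.

Suppose that $\re k\ge0$. By Lemma \ref{local} and Montel's theorem, there is a subsequence along which $v_j\to v$ and $f_j^{(L)}\to F$ locally uniformly on $\mathbb H$. By \eqref{vertical}, the functions $f_j(v_j+it)-q_j^{-k}\Lambda$ tend to $0$ uniformly on $(0,L]$. Their $L$-th derivatives in $t$ tend locally uniformly to $i^LF(v+it)$, which must therefore vanish. Hence $F\equiv0$, and Lemma \ref{local} shows that $\Phi^{(L)}(it)$ is bounded. This again contradicts Lemma \ref{blowup}. So $\re k<0$.

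Finally, suppose that $q_j^{\re k}\Omega(A_j)$ stays away from $0$ along a subsequence. Then $A_j\to\infty$ along it. We may assume that $A_j\ge4$, that $j$ has fixed parity, and that $\Phi(\omega/A_j)/\Omega(A_j)\to\Psi(\omega)\not\equiv0$. Fix $w\in[1,2]$, and form the divided difference of
\begin{equation*}
t\longmapsto(f_j-\Phi)(v_j+it)
\end{equation*}
at the $L+1$ nodes $w/A_j,1,2,\dots,L$. For $t\ge w/A_j$, the point $v_j+it$ lies in the sector $\im\omega\ge|\omega|/\sqrt2$. So the divided difference is $O(1)$ by Lemma \ref{local}.

It is a linear combination of the values at the nodes, with coefficients which have absolute value $\asymp1$ and add up to $0$. At the nodes $1,\dots,L$ we have $\Phi(v_j+it)=O(1)$. Multiplying by $q_j^k$ and using \eqref{vertical}, we get
\begin{equation*}
q_j^k\,\Phi\left(\frac{(-1)^j+iw}{A_j}\right)=o(1)+O(q_j^{\re k})\longrightarrow0.
\end{equation*}
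Hence $\Psi((-1)^j+iw)=0$ for all $w\in[1,2]$, which is impossible.
\end{proof}

\subsection{The Riesz means}

Fix $\kappa\ge0$ with $\kappa>\re b$, and fix $0<\delta<\min(1,\kappa-\re b)$. For real $v\ne0$ and $T>0$ put
\begin{equation*}
J(v,T):=\int_0^TG(t)\left(1-\frac tT\right)^\kappa e(vt)\,dt.
\end{equation*}
This vanishes for $T\le\frac12$.

\begin{lemma}\label{Jlemma}
\textup{(i)} If $|v|\ge\frac12$ and $T\ge\frac12$, then $J(v,T)-\Phi(v)\ll T^{-\delta}|v|^{-1-\kappa}$. In particular, $J(v,T)\ll|v|^{-1-\kappa}$ for $|v|\ge\frac12$ and all $T>0$.

\textup{(ii)} Let $A=1/|v|\ge1$. Then $J(v,T)\ll\Omega(A)$ for $T\le A$, and $J(v,T)-\Phi(v)\ll\Omega(A)(A/T)^\delta$ for $T\ge A$.
\end{lemma}

\begin{proof}
For $T\le A$, the function $(1-t/T)^\kappa e(vt)$ has total variation $O(1)$ on $[0,T]$. So the first bound in (ii) follows from Lemma \ref{Glemma}(ii) by integration by parts.

For the other bounds, fix a smooth $\chi$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty)$. Write $J=J_0+J_1$, where $J_0$ has the extra factor $\chi(t/T)$ in the integrand. On $[\frac13,1]$, each derivative of $u\mapsto G(Tu)$ is $O(\mu(T))$. Hence \eqref{endpoint} gives
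\begin{equation*}
J_1\ll\mu(T)T^{-\kappa}|v|^{-1-\kappa}.
\end{equation*}
This is $O(T^{-\delta}|v|^{-1-\kappa})$ in case (i), and $O(A\mu(A)(A/T)^\delta)$ in case (ii) with $T\ge A$.

Next, by the continuity of $\Phi$,
\begin{equation*}
\Phi(v)-J_0=\lim_{\ep\to0^+}\int_0^\infty G_T(t)e((v+i\ep)t)\,dt,\qquad G_T(t):=G(t)\left(1-\chi(t/T)\,|1-t/T|^\kappa\right).
\end{equation*}
The function $G_T$ is smooth, vanishes for $t\le\frac12$, and satisfies $G_T^{(h)}(t)\ll\mu(t)t^{1-h}/T$ for every $h\ge0$. Take an integer $N>\kappa+3$. In case (i), $N$ integrations by parts give the bound $O(|v|^{-N}/T)$. This proves the first assertion of (i), and the second follows from \eqref{Phibound}.

In case (ii), estimate the contribution of $G_T(t)\chi(t/A)$ trivially, and integrate that of $G_T(t)(1-\chi(t/A))$ by parts $N$ times. Each is $O(A^2\mu(A)/T)$, and hence $O(\Omega(A)A/T)$.
\end{proof}

\begin{lemma}\label{means}
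Assume \eqref{small}. Then $u_j:=q_j^k\Phi(v_j)\to0$, and there is a constant $C$ such that, as $X\to\infty$,
\begin{equation}\label{sigma}
\Sigma(X):=\sum_{n\le X}\sigma_{a,b}(n)e(nx)\left(1-\frac nX\right)^\kappa=C+\sum_{\lambda_j\le X}u_j+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\ep_j:=q_j^{\re k}\Omega(A_j)$, so that $\ep_j\to0$. By \eqref{Qbound} and Lemma \ref{Glemma}(iii), $u_j\ll\ep_j$. In \eqref{ram}, choose the residues $p$ so that $|x-p/q|<\frac12$. Then
\begin{equation}\label{split}
\Sigma(X)=\sum_{|x-p/q|<1/2}\left\{q^kJ\left(v_{p/q},\frac X{q^2}\right)+q^{k-2}E_{p/q}(X)\right\},
\end{equation}
where $E_{p/q}(X)$ is the sum over the integers in $[0,X]$, minus the integral over $[0,X]$, of the function
\begin{equation*}
t\longmapsto G(t/q^2)(1-t/X)^\kappa e(t(x-p/q)).
\end{equation*}

We claim that $E_{p/q}(X)$ is bounded uniformly in $p/q$ and $X$, and has a limit as $X\to\infty$. If $\kappa>0$, Poisson summation gives
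\begin{equation*}
E_{p/q}(X)=q^2\sum_{l\ne0}J\left(v_{p/q}+lq^2,\frac X{q^2}\right).
\end{equation*}
Here $|v_{p/q}+lq^2|\ge|l|q^2/2$, so the claim follows from Lemma \ref{Jlemma}(i). If $\kappa=0$, then $\re b<0$, so $G$ has bounded variation and tends to $0$ at infinity. We have $\sum_{1\le n\le t}e(nu)-\int_0^te(\xi u)\,d\xi=O(1)$ uniformly for $|u|\le\frac12$ and $t\ge0$, so partial summation gives the bound. The sum and the integral both converge by Dirichlet's test. This proves the claim.

There are at most $q$ fractions with denominator $q$ in \eqref{split}, and $\sum q^{\re k-1}<\infty$. By dominated convergence, the total contribution of the $E_{p/q}$ has a limit. By Lemmas \ref{count} and \ref{Jlemma}(i), so does the total contribution of $J$ from the fractions which are not convergents. Each individual term also has a limit, and $|x-p_j/q_j|<\frac12$ for $j\ge1$. Thus
\begin{equation*}
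\Sigma(X)=C+\sum_{j\ge0}q_j^kJ(v_j,X/q_j^2)+o(1).
\end{equation*}
By Lemma \ref{Jlemma}(ii), a term with $\lambda_j\le X$ equals $u_j+O(\ep_j(\lambda_j/X)^\delta)$. By \eqref{cf}, these errors add up to $o(1)$.

A non-zero term with $\lambda_j>X$ is $O(\ep_j)$, and satisfies $q_j<\sqrt{2X}$ and $q_{j+1}>\sqrt{X/2}$. By \eqref{cf} there are at most three such indices $j$, and they tend to infinity with $X$. This proves \eqref{sigma}.
\end{proof}

\subsection{The criterion}

\begin{lemma}\label{equiv}
A real number $x$ is admissible if and only if \eqref{small} holds and $\sum u_j$ converges.
\end{lemma}

\begin{proof}
Both statements require $x$ to be irrational. Put $y_j:=2\pi i(-1)^{j+1}q_j/q_{j+1}$. By \eqref{cf},
\begin{equation*}
|q_j^aq_{j+1}^{1+b}|\asymp q_j^{\re k}A_j^{1+\re b}\ge q_j^{\re k}.
\end{equation*}
So \eqref{small} implies the first condition in \eqref{W}. Conversely, \eqref{W} implies \eqref{small}. This is immediate if $\ell=0$. If $\ell\ge1$, it follows from the bound $\Omega(A_j)\ll1+|Q(y_j)|$, which is a consequence of \eqref{Qasym}.

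Now assume \eqref{small}. We have $-2\pi iv_j=y_j(1+O(1/A_j))$, and the ratio of these two numbers lies in $[\frac12,1]$. By \eqref{Qbound} and Lemma \ref{Glemma}(iii),
\begin{equation*}
u_j-q_j^kQ(y_j)\ll q_j^{\re k}\left(1+\Omega(A_j)/A_j\right).
\end{equation*}
Put $\eta:=1/(2+\re b)\in(0,1]$. Then $\Omega(A)^\eta\ll A$, and so
\begin{equation*}
q_j^{\re k}\Omega(A_j)/A_j\ll\left(q_j^{\re k}\Omega(A_j)\right)^{1-\eta}q_j^{\eta\re k}\ll q_j^{\eta\re k}.
\end{equation*}
Hence $\sum u_j$ and $\sum q_j^kQ(y_j)$ differ by an absolutely convergent series.
\end{proof}

\begin{proposition}\label{one}
Let $a,b\in\mathbb C$ with $\re a\le\re b$, let $x\in\mathbb R$, and let $\kappa\ge0$ with $\kappa>\re b$. The following are equivalent: $x$ is admissible; $\sum\sigma_{a,b}(n)e(nx)$ is summable $(C,\kappa)$; this series is Abel summable.
\end{proposition}

\begin{proof}
All three hold if $\re b<-1$, so let $\re b\ge-1$. If $x$ is admissible, then $\Sigma(X)$ converges by Lemmas \ref{equiv} and \ref{means}. This is summability $(C,\kappa)$, which implies Abel summability.

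Conversely, suppose that the series is Abel summable. By Lemma \ref{necessary}, \eqref{small} holds, and so does \eqref{sigma}. Since $u_j\to0$, \eqref{cf} shows that $\Sigma(tX)-\Sigma(X)\to0$ as $X\to\infty$ for each $t>0$, and that this difference is $O(1+|\log t|)$ uniformly in $X$. Termwise integration gives
\begin{equation*}
\sum_{n=1}^\infty\sigma_{a,b}(n)e(nx)e^{-n/X}=\frac1{\G(\kappa+1)}\int_0^\infty\Sigma(tX)t^\kappa e^{-t}\,dt.
\end{equation*}
By dominated convergence, the right-hand side is $\Sigma(X)+o(1)$. So $\Sigma(X)$ converges, and by \eqref{sigma} so does $\sum u_j$. Lemma \ref{equiv} now shows that $x$ is admissible.
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
Put $x':=-1/x$ and $c_n:=\sigma_{a,b}(n)e(nx')$. By Lemma \ref{dual}, the series on the right of \eqref{identity}, with its prefactor, differs by an absolutely convergent series from
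\begin{equation}\label{right}
|x|^{-k}\sum_{n=1}^\infty c_nP(x/n).
\end{equation}
Dividing the $n$-th term of a series by $n$ preserves Abel summability, as one sees by integrating the Abel means. So \eqref{right} is Abel summable if $\sum c_n$ is. Conversely, choose a polynomial $P^*$ with $P(t)P^*(t)=1+O(t^H)$ as $t\to0$, where $H$ is large. If \eqref{right} is Abel summable, then so is $\sum c_nP(x/n)P^*(x/n)$, and hence so is $\sum c_n$. By Proposition \ref{one}, the series on the right of \eqref{identity} is therefore Abel summable if and only if $x'$ is admissible.

Suppose that $x'$ is admissible, and let $\kappa\ge0$ with $\kappa>\re b$. For each integer $h\ge0$, the series $\sum c_nn^{-h}=\sum\sigma_{a-h,b-h}(n)e(nx')$ is Abel summable. By Proposition \ref{one} it is summable $(C,\kappa)$. Hence the series on the right of \eqref{identity} is summable $(C,\kappa)$ too.

Now apply Theorem \ref{interior} at the point $-2\pi iz$, where $z=x+i\ep$, and let $\ep\to0^+$. The point $-1/z$ tends to $x'$ non-tangentially. So $\sum\sigma_{a,b}(n)n^{-h}e(-n/z)$ tends to the $(C,\kappa)$ sum of $\sum c_nn^{-h}$. By Lemma \ref{dual}, $S(x+i\ep)$ tends to the $(C,\kappa)$ value of the right-hand side of \eqref{identity} at $y=-2\pi ix$. By Proposition \ref{one}, $x$ is admissible, and the left-hand side is summable $(C,\kappa)$ to the same value.

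Since $x\mapsto-1/x$ is an involution, $x$ is admissible if and only if $x'$ is. Together with Proposition \ref{one}, this proves (i) and (ii).

For (iii), let $p$ be a prime and $w:=p^{a-b}$, so that $|w|\le1$. Then $\sigma_{a,b}(p)=p^b(1+w)$ and $\sigma_{a,b}(p^2)=p^{2b}(1+w+w^2)$. Since $(1+w+w^2)-w(1+w)=1$, we have $|\sigma_{a,b}(n)|\ge\frac12n^{\re b}$ for $n=p$ or $n=p^2$. So if $0\le\kappa\le\re b$, the terms on the left of \eqref{identity} are not $o(n^\kappa)$. By Lemma \ref{dual}, neither are those on the right.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormaster}]
Let $x$ be irrational. The term $n=q_j$ of the Lambert series has absolute value at least $q_j^{\re a}q_{j+1}/(2\pi)$. So each of (c) and (d) implies that $q_j^aq_{j+1}\to0$, and hence that $\re a<-1$. If $\re a\ge-1$ or $x$ is rational, then (a) and (b) fail as well, by Theorem \ref{main}(ii), with the two parameters interchanged if $\re a>0$.

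Let $\re a<-1$ and $b=0$. Then $Q(y)=\zeta(1-a)/y+O(1)$ for $|y|\le2\pi$, so \eqref{W} is equivalent to (c). By Theorem \ref{main}, (a), (b) and (c) are equivalent.

It remains to treat (d), for which we may assume that $q_j^aq_{j+1}\to0$. Put
\begin{equation*}
\mathscr L(N,\ep):=\sum_{n\le N}\frac{n^a}{e(-n(x+i\ep))-1}.
\end{equation*}
We compare two limits: $N\to\infty$ with $\ep=0$, and $\ep\to0^+$ with $N=\infty$. Note that $\mathscr L(\infty,\ep)=S(x+i\ep)$.

Write $n=hq$, where $hp$ is the integer nearest to $nx$ and $(p,q)=1$. This is a bijection between the positive integers $n$ and the pairs $(h,p/q)$ with $h\ge1$ and $h|qx-p|<\frac12$. Uniformly in $\ep\ge0$, the $n$-th term is
\begin{equation*}
\frac{i(hq)^{a-1}}{2\pi(x-p/q+i\ep)}+O(n^{\re a}).
\end{equation*}
The main term is $O(h^{-2}q^{\re k}|v_{p/q}|^{-1})$, which by Lemma \ref{count} is summable over $h$ and the fractions that are not convergents. For a convergent, we may drop the restriction $h|qx-p|<\frac12$ at the cost of terms that are $O((hq)^{\re a})$, and these are also summable. By dominated convergence, with the same constant $C'$ in both limits,
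\begin{equation*}
\mathscr L(N,\ep)=C'+o(1)+\frac i{2\pi}\sum_{j\ge0}\frac{\beta_j}{1+i(-1)^j\ep\lambda_j}\sum_{h\le N/q_j}h^{a-1},
\end{equation*}
where $\beta_j:=q_j^{1+a}/v_j=(-1)^jq_j^aq_{j+1}+O(q_j^{1+\re a})$ tends to $0$. By \eqref{cf}, the sum over $j$ equals
\begin{equation*}
\zeta(1-a)\sum_{q_j\le N}\beta_j+o(1)\qquad\text{or}\qquad\zeta(1-a)\sum_{\lambda_j\le1/\ep}\beta_j+o(1)
\end{equation*}
in the first or the second limit, respectively. So each limit exists exactly when (c) holds, and then the two are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordim}]
The first assertion holds because admissibility forces $\re k<0$. Suppose that $\re k<0$, so that $\tau_0:=-\re a/(1+\re b)>1$. For irrational $x$ let $\tau(x):=\limsup\log q_{j+1}/\log q_j$.

If $\tau(x)>\tau_0$, the first condition in \eqref{W} fails. If $\tau(x)<\tau_0$, then $q_j^{\re k}\Omega(A_j)\ll q_j^{-\eta}$ for some $\eta>0$, so $x$ is admissible by \eqref{Qbound}. Roth's theorem says that $\tau(x)=1$ for algebraic irrationals. The Jarn\'ik--Besicovitch theorem says that $\{x:\tau(x)\ge t\}$ has Hausdorff dimension $2/(1+t)$ for $t\ge1$. See \cite{bugeaud} for both. The exceptional set therefore has dimension $2/(1+\tau_0)$.
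\end{proof}

\begin{proof}[Proof of Corollary \ref{cordiv}]
Take $a=b=-s$, so that $k=1-2s$. If $s\le\frac12$, no $x$ is admissible. The series over $j$ then diverges too, since $q_{j+1}/q_j\ge\sqrt2$ infinitely often.

Let $\frac12<s<1$. Then $Q(y)\sim\G(1-s)y^{s-1}\log(1/y)$ as $y\to0$. For small purely imaginary $y$ this gives
\begin{equation*}
\re Q(y)\asymp|Q(y)|\asymp|y|^{s-1}\log(1/|y|).
\end{equation*}
Indices with bounded $q_{j+1}/q_j$ contribute terms $O(q_j^k)$, which are summable. Hence \eqref{W} is equivalent to the stated condition, and Proposition \ref{one} with $\kappa=0$ completes the proof.
\end{proof}

\section{Concluding remarks and future directions}

The residual term $Q$ plays two roles. In the half-plane it is the elementary part of the transformation. On the boundary, its values at the points $2\pi i(-1)^{j+1}q_j/q_{j+1}$ enter the condition \eqref{W} which decides whether the transformation survives.

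Two questions are not settled here. The first concerns Ces\`aro means of negative order, which are of interest when $\re b<0$. The second is the boundary behaviour of the identity of Banerjee, Dixit and Gupta \cite{bdg} for $\sum n^a/(e^{n^Ny}-1)$ with $N\ge2$. Its singularities lie at the fractions $p/n^N$, and a proof along the present lines would need a substitute for Lemma \ref{count} that controls their spacing near every real number.

\end{document}
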